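\documentclass[a4paper,reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\RCD}{\mathrm{RCD}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Ent}{Ent}

\begin{document}

\title[Heat Smoothing via Lipschitz Weights]{The Exact Rate of Heat Smoothing under Curvature Conditions via Lipschitz Weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how fast a heat semigroup with nonnegative curvature contracts, in $L^p$ with $2<p<\infty$, the functions whose spectrum lies in $[\lambda,\infty)$. Under the Bakry--\'Emery condition with constant $\rho>0$, the worst case rate is of order $\lambda/\log^2(e+\lambda/\rho)$. For Neumann Laplacians of convex bodies in $\R^n$ it is of order $\lambda/\log^2(e+n)$. Thus the linear rate which Mendel and Naor proposed for the discrete cube fails in both classes for every $p>2$, already for a Gaussian measure conditioned on an interval. We deduce concentration bounds and Jackson inequalities of optimal order.
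\end{abstract}

\maketitle

\section{Introduction}

A function which is orthogonal to the first eigenfunctions of a Markov generator satisfies a better Poincar\'e inequality than an arbitrary centered function. In $L^2$ this is just the spectral theorem. The corresponding question in $L^p$ goes back to P.-A. Meyer's work on Gaussian Riesz transforms \cite{Me}. It was brought into focus by M. Mendel and A. Naor \cite{M-N} in their construction of super-expanders, and it is now known as the heat smoothing problem.

To describe it, let $P_t=e^{-tA}$ be a symmetric Markov semigroup on a probability space $(X,\mu)$. For $\lambda>0$ and $p\ge2$, define the \emph{tail space}
\[
\cT^p_\lambda:=\{f\in L^p(\mu;\R)\colon \mathbf 1_{[0,\lambda)}(A)f=0\}.
\]
We say that heat smoothing holds at a linear rate in a class of semigroups if there is some $c_p>0$ such that, for every member of the class,
\begin{equation}\label{linear}
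\|P_tf\|_p\le e^{-c_p\lambda t}\|f\|_p\qquad\text{for all }\lambda>0,\ f\in\cT_\lambda^p,\ t\ge0 .
\end{equation}
Mendel and Naor \cite[Remark 5.5]{M-N} asked whether this is so for the discrete cubes $\{\pm1\}^n$. At the bottom of the spectrum the cube plays no special role, as S. Heilman, E. Mossel and K. Oleszkiewicz \cite{H-M-O} showed.

\begin{proposition}[\cite{H-M-O}]\label{HMO}
Consider a symmetric Markov semigroup on a finite probability space with spectral gap $\lambda$. For $1<p<\infty$ and every $f$ of mean zero,
\[
\|P_tf\|_p\le\exp\Big(-\frac{2p-2}{p^2-2p+2}\,\lambda t\Big)\|f\|_p .
\]
\end{proposition}

In the same paper, \eqref{linear} is proved for all symmetric Markov semigroups and all $\lambda$ when $f$ takes values in $\{-1,0,1\}$. This leaves the question of what happens for general functions above the spectral gap. We answer it, for $p>2$, for the two standard classes of diffusions with nonnegative curvature.

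The first class is given by the Bakry--\'Emery condition. Its model case is a probability measure $\mu=e^{-V}dx$ on a convex subset of $\R^n$ with $V''\ge\rho\,\mathrm{Id}$, together with $A=-\Delta+\nabla V\cdot\nabla$ under Neumann boundary conditions. To cover such measures and weighted Riemannian manifolds at once, we use the language of $\RCD(\rho,\infty)$ spaces. The few properties of these spaces which we need are listed in Section 2. Throughout, $c$ and $C$ denote positive absolute constants.

\begin{theorem}\label{upper}
Let $(X,d,\mu)$ be an $\RCD(\rho,\infty)$ probability space with $\rho>0$. For $2\le p<\infty$, $\lambda>0$ and $f\in\cT_\lambda^p$, we have
\[
\|P_tf\|_p\le\exp\Big(-\frac{c\,\lambda t}{p\log^2(e+\lambda/\rho)}\Big)\|f\|_p,\qquad t\ge0 .
\]
\end{theorem}

The squared logarithm cannot be improved, even on the real line.

\begin{theorem}\label{lower}
Let $2<p<\infty$. There are $C_p,\lambda_p$ such that for every $\lambda\ge\lambda_p$ the following holds. For some $a>0$, the standard Gaussian measure conditioned on $[a,2a]$, for which $\rho=1$, admits a nonzero finite sum of eigenfunctions $f\in\cT^p_\lambda$ with
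\[
\|Af\|_p\le C_p\,\frac{\lambda}{\log^2(e+\lambda)}\,\|f\|_p .
\]
\end{theorem}

To compare the two statements, note that $f=\int_0^\infty P_tAf\,dt$. Hence any bound $\|P_t\|\le Me^{-rt}$ on $\cT^p_\lambda$ implies $\|Af\|_p\ge (r/M)\|f\|_p$. So the rate in Theorem \ref{upper} is optimal for each fixed $p>2$, and it remains optimal if a constant factor is allowed in front of the exponential.

\subsubsection{Discussion of Related Inequalities}
Meyer's argument combines hypercontractivity with $L^2$ decay. On the cube it gives $\|Af\|_p\ge c_p\sqrt\lambda\,\|f\|_p$ for $p\ge 2$, see \cite[Lemma 5.4]{M-N}. A. Eskenazis and P. Ivanisvili \cite{E-I1} used complex times and the complex hypercontractivity theorem (see also \cite{I-N}) to obtain the power $\lambda^{\beta_p}$, where $\beta_p=\frac2\pi\arcsin(2\sqrt{p-1}/p)$. Both approaches lose a power of $\lambda$ if $p\neq2$. On the Gaussian line, $\|Af\|_p\ge c_p\lambda\|f\|_p$ holds without loss \cite{E-I2}. Theorem \ref{lower} shows that this property is destroyed by conditioning on an interval.

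The closest results are two recent ones. Heilman and Ivanisvili \cite{H-I} disproved the linear rate on the cube and in Gauss space for $1<p<2$. Their iteration needs $p<2$. As reported in \cite{H-I}, B. Cortooms \cite{Co} obtained a rate of order $\lambda/(p\log^2\lambda)$ on the cube for $p>2$. Theorem \ref{upper} gives a rate of the same form without any product or group structure, and Theorem \ref{lower} gives a matching scalar counterexample in the range $p>2$. We do not decide the original question of Mendel and Naor on the cube for $p>2$. Our examples do show that a positive answer cannot come from an argument which applies to all positively curved diffusions.

\subsection{Convex Bodies}
The second class consists of the $\RCD(0,n)$ spaces. It contains the closed $n$-dimensional manifolds of nonnegative Ricci curvature, and the convex bodies in $\R^n$ with normalized Lebesgue measure and the Neumann Laplacian. Here the dimension takes the place of $\lambda/\rho$.

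\begin{theorem}\label{upperdim}
Let $(X,d,\mu)$ be an $\RCD(0,n)$ probability space, $n\ge1$. For $2\le p<\infty$, $\lambda>0$ and $f\in\cT_\lambda^p$, we have
\[
\|P_tf\|_p\le\exp\Big(-\frac{c\,\lambda t}{p\log^2(e+n)}\Big)\|f\|_p,\qquad t\ge0 .
\]
\end{theorem}

\begin{theorem}\label{lowerdim}
Let $2<p<\infty$. There are $C_p,n_p$ such that for every integer $n\ge n_p$ one can find a convex body in $\R^n$, a number $\lambda>0$ and a nonzero finite sum of Neumann eigenfunctions $f\in\cT^p_\lambda$ with
\[
\|\Delta f\|_p\le C_p\,\frac{\lambda}{\log^2(e+n)}\,\|f\|_p .
\]
\end{theorem}

The bodies in Theorem \ref{lowerdim} are thin truncated cones.

\subsubsection{Discussion of Related Inequalities}
In a fixed dimension, inequalities of Bernstein and Jackson type follow from Gaussian heat kernel bounds and volume doubling, see T. Coulhon, G. Kerkyacharian and P. Petrushev \cite{C-K-P} and R. Imekraz and E.\,M. Ouhabaz \cite{I-O}. These arguments use smooth spectral multipliers, whose norms depend on the doubling constant. Theorems \ref{upperdim} and \ref{lowerdim} identify the true dependence on the dimension for tail spaces.

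\subsection{Outline}
Section 2 collects the facts about heat semigroups which we use. In Section 3 we show that a function of small energy is essentially dominated by $e^\varphi$, where $\varphi$ has a small Lipschitz constant and $e^\varphi$ has bounded $L^2$ norm. This reduces the $L^p$ problem to a weighted $L^2$ problem. We solve the latter in Section 4 by a maximum principle in complex time and prove Theorems \ref{upper} and \ref{upperdim}. Section 5, which is independent of Sections 3 and 4, contains the proofs of Theorems \ref{lower} and \ref{lowerdim}. Applications follow in Section 6.

\section{Heat Semigroups and Curvature}

All spaces below are $\RCD(0,\infty)$ spaces, and $\mu$ is a probability measure of full support. We refer to \cite{A-G-S} for the definition and to \cite{B-G-L} for the smooth theory. The operator $A$ is associated with the strongly local Dirichlet form $\cE(f)=\int|\nabla f|^2d\mu$. The usual product and chain rules hold, and $|\nabla\psi|\le b$ if $\psi$ is $b$-Lipschitz. The operators $P_t$ are given by symmetric Markov kernels. We write $\langle\cdot,\cdot\rangle$ for the pairing with respect to $\mu$. The following known results will be used.

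\begin{enumerate}[(i)]
\item \emph{Wang's Harnack inequality} (\cite{W}, and \cite{Li} in this generality). If $v\ge0$ is bounded and $t>0$, then $P_tv$ has a continuous version, and
\begin{equation}\label{harnack}
(P_tv(x))^2\le e^{d(x,y)^2/(2t)}P_t(v^2)(y),\qquad x,y\in X .
\end{equation}
\item \emph{The logarithmic Sobolev inequality} (\cite{B-G-L}, \cite{L-V}, \cite{A-G-S}). On an $\RCD(\rho,\infty)$ space with $\rho>0$, we have $\Ent_\mu(f^2)\le\frac2\rho\cE(f)$. By Gross's theorem, $\|P_tf\|_4\le\|f\|_2$ whenever $e^{2\rho t}\ge3$.
\item \emph{The Bishop--Gromov inequality} (\cite{St}). On an $\RCD(0,n)$ space, we have $\mu(B(x,sr))\le s^n\mu(B(x,r))$ for $r>0$ and $s\ge1$.
\end{enumerate}

For a bounded $b$-Lipschitz function $\psi$, the Herbst argument turns (ii) into $\frac{d}{dr}\log\|e^\psi\|_r\le b^2/(2\rho)$. In particular,
\begin{equation}\label{herbst}
\|e^\psi\|_4\le e^{b^2/\rho}\|e^\psi\|_2 .
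\end{equation}
We also need the complex time form of the perturbation estimate of E.\,B. Davies \cite{Da}, whose short proof we recall.

\begin{lemma}\label{davies}
Let $\psi$ be bounded and $b$-Lipschitz. For $\re z>0$ and $f\in L^2(\mu)$,
\[
\|e^\psi P_zf\|_2\le\exp(b^2|z|^2/\re z)\,\|e^\psi f\|_2 .
\]
\end{lemma}

\begin{proof}
Fix $|\alpha|<\pi/2$ and put $G=e^\psi P_{te^{i\alpha}}f$ for $t>0$. With the form extended sesquilinearly,
\[
\cE(e^{-\psi}G,e^\psi G)=\int\Big(|\nabla G|^2-|G|^2|\nabla\psi|^2+2i\im(\overline G\,\nabla G\cdot\nabla\psi)\Big)d\mu .
\]
Since $\frac d{dt}\|G\|_2^2=-2\re\big(e^{i\alpha}\cE(e^{-\psi}G,e^\psi G)\big)$, we get
\begin{align*}
\frac d{dt}\|G\|_2^2&\le-2\cos\alpha\,\|\nabla G\|_2^2+2b^2\cos\alpha\,\|G\|_2^2+4b\,|\sin\alpha|\,\|\nabla G\|_2\|G\|_2\\
&\le\frac{2b^2}{\cos\alpha}\|G\|_2^2 .
\end{align*}
Now apply Gronwall's lemma.
\end{proof}

Finally, we relate $L^p$ and $L^2$ quantities. Write $a^{[r]}:=|a|^r\sgn a$.

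\begin{lemma}\label{SV}
Let $p\ge2$, $\|f\|_p=1$, $g=f^{[p/2]}$ and $h=f^{[p-1]}$. For all $t>0$,
\[
\frac2p\big(1-\langle P_tg,g\rangle\big)\le1-\langle P_tf,h\rangle\le2\big(1-\langle P_tg,g\rangle\big).
\]
\end{lemma}

\begin{proof}
For real $a,b$ we have
\[
\frac{4(p-1)}{p^2}(a^{[p/2]}-b^{[p/2]})^2\le(a-b)(a^{[p-1]}-b^{[p-1]})\le2(a^{[p/2]}-b^{[p/2]})^2 .
\]
The left inequality, due to Stroock and Varopoulos, is the Cauchy--Schwarz inequality for $\int_b^a|s|^{p/2-1}ds$. The right one follows from the arithmetic-geometric mean inequality if $ab\ge0$. If $ab<0$, the middle term is at most $2(|a|^p+|b|^p)$, which suffices. Take $a=f(x)$ and $b=f(y)$, and integrate against the symmetric measure $\frac12\mu(dx)P_t(x,dy)$.
\end{proof}

\section{Lipschitz Majorants}

Reducing an $L^p$ inequality to a weighted $L^2$ inequality, with a weight built from a geometric series of iterates, is the idea of J.\,L. Rubio de Francia's extrapolation \cite{R}. We need a weight whose logarithm is globally Lipschitz. For related dimension-free Lipschitz approximations of Sobolev functions, see \cite{A-B-T}.

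\begin{proposition}\label{majorant}
Let $u\ge0$ with $\|u\|_2=1$. Assume that $\langle P_\tau u,u\rangle>1-\delta$ for some $\tau>0$ and $0<\delta<1/2$. Then there is a bounded $(2/\sqrt\tau)$-Lipschitz function $\varphi_0$ such that
\[
\int e^{2\varphi_0}d\mu\le9\qquad\text{and}\qquad\int(u-e^{\varphi_0})_+^2\,d\mu\le2\delta .
\]
\end{proposition}

\begin{proof}
We first replace $u$ by a nearby function which decays slowly at every point. Put $Q=P_\tau$ and $J(v)=\langle Qv,v\rangle-\frac12\|v\|_2^2$. Choose $M$ so large that $v_0=\min(u,M)$ satisfies $J(v_0)\ge\frac12-\delta$, and set
\[
v_{j+1}=\min(v_j,2Qv_j).
\]
At each point, $v_{j+1}$ maximizes $a\mapsto2a\,Qv_j-a^2/2$ over $[0,v_j]$. As $Q$ is positive semidefinite, it follows that
\[
J(v_{j+1})\ge2\langle Qv_j,v_{j+1}\rangle-\langle Qv_j,v_j\rangle-\tfrac12\|v_{j+1}\|_2^2\ge J(v_j).
\]
The $v_j$ decrease to a bounded function $v$ with $0\le v\le u$ and $v\le2Qv$. Moreover, $\frac12\|v\|_2^2\ge J(v)\ge\frac12-\delta$. Therefore
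\begin{equation}\label{close}
\|u-v\|_2^2\le\|u\|_2^2-\|v\|_2^2\le2\delta .
\end{equation}

Using the continuous version of $Qv$, define $\varphi_0$ by
\[
e^{\varphi_0(y)}=\max\Big(1,\ \sup_{x\in X}2Qv(x)\,e^{-2d(x,y)/\sqrt\tau}\Big).
\]
This function is bounded and $(2/\sqrt\tau)$-Lipschitz, and $e^{\varphi_0}\ge v$ almost everywhere. So \eqref{close} gives the second assertion.

For the first one, iterate $v\le 2Qv$ to get $2Qv\le2^kP_{k\tau}v$ for all $k\ge1$. By continuity this holds everywhere. Given $x$ and $y$, choose $k\ge1$ with $k-1\le d(x,y)/\sqrt\tau<k$. Then \eqref{harnack} yields
\[
(2Qv(x))^2e^{-4d(x,y)/\sqrt\tau}\le4^ke^{k/2}e^{-4(k-1)}P_{k\tau}(v^2)(y).
\]
Consequently, $e^{2\varphi_0}\le1+e^4\sum_{k\ge1}(4e^{-7/2})^kP_{k\tau}(v^2)$. The integral of the right-hand side is less than $9$.
\end{proof}

In finite dimension, the weight can in addition be made to vary polynomially at large distances.

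\begin{lemma}\label{polyweight}
In Proposition \ref{majorant}, assume that the space is $\RCD(0,n)$, and put $b=12/\sqrt\tau$. Then there is a bounded $b$-Lipschitz function $\varphi\ge\varphi_0$ with $\|e^\varphi\|_2\le5$ which has the following property. For each $\xi\ge1$, there is a $(b/\xi)$-Lipschitz function $\varphi_\xi$ with
\[
\varphi\le\varphi_\xi\le\varphi+6n\log\xi .
\]
\end{lemma}

\begin{proof}
Let $r=n\sqrt\tau/2$. Then $\varphi_0$ is $(n/r)$-Lipschitz and $b=6n/r$. Set
\[
\varphi(y)=\sup_x\big[\varphi_0(x)-6n\log(1+d(x,y)/r)\big].
\]
By subadditivity, $|\varphi(x)-\varphi(y)|\le6n\log(1+d(x,y)/r)\le b\,d(x,y)$. Since $\log(1+t)-t/\xi\le\log\xi$ for $t\ge0$, we may take
\[
\varphi_\xi(y)=\sup_x\big[\varphi(x)-b\,d(x,y)/\xi\big].
\]

It remains to estimate $\|e^\varphi\|_2$. The points $x$ with $d(x,y)\le r$ contribute at most $\varphi_0(y)$ to the supremum defining $\varphi(y)$. Suppose that $t=d(x,y)/r>1$. For $x'\in B(x,r)$, we have $\varphi_0(x)\le\varphi_0(x')+n$ as well as
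\[
\mu(B(x',r))\le2^n\mu(B(x,r)),\qquad1+d(x',y)/r\le(1+t)^2 .
\]
We average over $x'\in B(x,r)$ and use $(1+t)^{-4n}\le16^{-n}$ and $2e^2\le16$. This gives $e^{2\varphi_0(x)}(1+t)^{-12n}\le I(y)$, where
\[
I(y):=\int_X e^{2\varphi_0(x')}\,\frac{(1+d(x',y)/r)^{-4n}}{\mu(B(x',r))}\,\mu(dx').
\]
Thus $e^{2\varphi}\le e^{2\varphi_0}+I$. By the Bishop--Gromov inequality, for every $x'$,
\[
\int\frac{(1+d(x',y)/r)^{-4n}}{\mu(B(x',r))}\,\mu(dy)\le\int_0^\infty4n(1+s)^{-4n-1}(1+s)^n\,ds=\frac43 .
\]
Hence $\int e^{2\varphi}d\mu\le9+12<25$.
\end{proof}

\section{Weighted Inequalities in Complex Time}

We treat both settings together. Put
\begin{equation}\label{N}
N:=\lambda/\rho\quad\text{in the setting of Theorem \ref{upper}},\qquad N:=n\quad\text{in that of Theorem \ref{upperdim}}.
\end{equation}
The logarithms in our bounds come from the next lemma. It is in the spirit of the Phragm\'en--Lindel\"of arguments for semigroups in \cite{C-S} and \cite{E-I1}.

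\begin{lemma}\label{PL}
Let $0<\eta<1$ and $R,M>0$. Set $\Omega=\{z\colon\re z>\eta\min(|z|,R)\}$. Let $U$ be subharmonic and bounded above on $\{\re z>0\}$, and assume that $U(z)\le M\log(1+|z|/R)$ on $\partial\Omega\setminus\{0\}$. Then, for all $t>0$,
\[
U(t)\le\frac{4Mt}R\big(1+\log(1+R/t)\big).
\]
\end{lemma}

\begin{proof}
The function
\[
H(z)=\int_0^\infty\re\Big(\frac z{z+s}\Big)\frac R{R+s}\,ds
\]
is harmonic on the right half-plane. There, $\re\frac z{z+s}\ge|z|^2/(|z|+s)^2$. Keeping only $s\le|z|$, we obtain $H(z)\ge\frac R4\log(1+|z|/R)$. So $U-4MH/R$ is subharmonic, bounded above, and nonpositive on $\partial\Omega\setminus\{0\}$. By the extended maximum principle, which permits the two exceptional boundary points $0$ and $\infty$ (see \cite[Section 3.6]{Ra}), it is nonpositive on $\Omega$. Finally, $t\in\Omega$, and splitting the integral at $s=R$ gives $H(t)\le t\log(1+R/t)+t$.
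\end{proof}

\begin{proposition}\label{key}
In either setting, let $2\le p<\infty$, and let $f\in\cT^p_\lambda$ with $\|f\|_p=1$. Put
\[
g=f^{[p/2]},\qquad\ell=1+\log(1+N),\qquad\tau=(433\,\ell)^2/\lambda .
\]
Then $\langle P_\tau g,g\rangle\le1-\frac1{100}$.
\end{proposition}

\begin{proof}
Suppose that this fails. Write $\delta=\frac1{100}$, $\kappa=433\,\ell$, $\theta=1-2/p$ and $b=12/\sqrt\tau$. The function $u=|g|$ satisfies the assumption of Proposition \ref{majorant}. Let $\varphi=\varphi_0$ in the setting of Theorem \ref{upper}, and take $\varphi$ from Lemma \ref{polyweight} in the other setting. In both cases $\varphi$ is bounded and $b$-Lipschitz, and
\[
\|e^\varphi\|_2\le5,\qquad\int(u-e^\varphi)_+^2\,d\mu\le2\delta .
\]
We shall derive contradictory bounds on $\|e^{\theta\varphi}P_\tau f\|_2$.

\emph{The lower bound.} Let $h=f^{[p-1]}$ and $q=p/(p-1)\le2$. Then $|h|=u^{1+\theta}$ and $|h|^q=u^2$. Outside the set $B=\{u\le2e^\varphi\}$ we have $u\le2(u-e^\varphi)$, so that $\int_{B^c}u^2d\mu\le8\delta$. By Lemma \ref{SV} and H\"older's inequality,
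\[
1-2\delta\le\langle P_\tau f,h\rangle\le2\int_B|P_\tau f|\,e^{\theta\varphi}u\,d\mu+(8\delta)^{1/q}\le2\|e^{\theta\varphi}P_\tau f\|_2+\sqrt{8\delta}.
\]
It follows that
\begin{equation}\label{below}
\|e^{\theta\varphi}P_\tau f\|_2\ge1/3 .
\end{equation}

\emph{The upper bound.} On the right half-plane, consider the subharmonic function
\[
U(z)=\log\|e^{\theta\varphi}P_zf\|_2+\lambda\re z-\log5 .
\]
It is bounded above, because $\varphi$ is bounded and $\|P_zf\|_2\le e^{-\lambda\re z}$. H\"older's inequality also gives
\begin{equation}\label{holder}
\|e^{\theta\varphi}f\|_2\le\|e^\varphi\|_2^\theta\,\|f\|_p\le5 .
\end{equation}
We apply Lemma \ref{PL} with
\[
\eta=\frac b{\sqrt\lambda}=\frac{12}\kappa<1,\qquad R=\frac N{\lambda\eta},\qquad M=9N .
\]
To check its hypothesis, let $z\in\partial\Omega\setminus\{0\}$ and $\xi=|z|/R$.

If $\xi\le1$, then $\re z=\eta|z|$. Lemma \ref{davies} and \eqref{holder} give
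\[
U(z)\le b^2|z|/\eta+\lambda\eta|z|=2N\xi\le3N\log(1+\xi).
\]
If $\xi\ge1$, then $\re z=N/\lambda$. In the setting of Theorem \ref{upper} this means $\re z=1/\rho$. Hypercontractivity then yields $\|P_zf\|_4\le\|f\|_2\le1$, while \eqref{herbst} yields $\|e^{\theta\varphi}\|_4\le5e^{b^2/\rho}\le5e^N$. Hence
\[
U(z)\le2N\le3N\log(1+\xi).
\]
In the setting of Theorem \ref{upperdim}, we use Lemma \ref{davies} with $\psi=\theta\varphi_\xi$. Since $(b/\xi)^2|z|^2/\re z=N$, we find
\[
\|e^{\theta\varphi}P_zf\|_2\le\|e^{\theta\varphi_\xi}P_zf\|_2\le e^N\|e^{\theta\varphi_\xi}f\|_2\le5e^N\xi^{6N}.
\]
Hence $U(z)\le2N+6N\log\xi\le9N\log(1+\xi)$.

Now $N\tau/R=12\kappa$, and in particular $R/\tau\le N$. Lemma \ref{PL} therefore gives $U(\tau)\le432\,\kappa\ell$. On the other hand, \eqref{below} gives
\[
U(\tau)\ge\lambda\tau-\log15=433\,\kappa\ell-\log15 .
\]
As $\kappa\ell\ge433$, this is a contradiction.
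\end{proof}

\begin{proof}[Proof of Theorems \ref{upper} and \ref{upperdim}]
Let $\tau$ be as in Proposition \ref{key}. First take $f\in\cT^p_\lambda$ in the domain of the $L^p$ generator, with $\|f\|_p=1$. By the spectral theorem, the function $t\mapsto1-\langle P_tg,g\rangle$ is concave, and it vanishes at $0$. So it is at least $t/(100\tau)$ on $[0,\tau]$. Lemma \ref{SV} now gives
\[
\langle Af,f^{[p-1]}\rangle=\lim_{t\downarrow0}\frac{1-\langle P_tf,f^{[p-1]}\rangle}t\ge\frac1{50p\tau}.
\]
The semigroup preserves both $\cT^p_\lambda$ and the domain. By homogeneity we conclude that $\frac d{dt}\|P_tf\|_p^p\le-\|P_tf\|_p^p/(50\tau)$, and hence
\begin{equation}\label{decay}
\|P_tf\|_p\le e^{-t/(50p\tau)}\|f\|_p .
\end{equation}
A general $f\in\cT^p_\lambda$ is the $L^p$ limit of the functions $\varepsilon^{-1}\int_0^\varepsilon P_sf\,ds$, which lie in the domain and in $\cT^p_\lambda$. Thus \eqref{decay} holds on all of $\cT_\lambda^p$. Both theorems follow, since $\ell\le2\log(e+N)$.
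\end{proof}

\section{Sturm--Liouville Operators: Optimality}

Our examples have a reflecting wall from which the density grows exponentially. For $p>2$, the $L^p$ norm of an eigenfunction of sufficiently high frequency is carried by a neighbourhood of the wall. This remains true for slightly complex frequencies. Analytic continuation then lets us approximate a function of low frequency by eigenfunctions of high frequency. The duality argument with a Blaschke product is the one familiar from the M\"untz--Sz\'asz theorem.

\begin{proposition}\label{SL}
Let $2<p<\infty$ and $\sigma=\frac12-\frac1p$. There is some $L_p$ such that the following holds for all $L\ge L_p$. Let $m$ be a smooth positive function on $[0,L]$ with $m(0)=1$, and assume that $s=m'/m$ satisfies
\[
1\le s\le2,\qquad-1\le s'\le0 .
\]
Let $Au=-u''-su'$ on $L^2(m\,dx)$, with Neumann boundary conditions, and put $K=\frac\sigma{8\pi}\log L$. Then there is a nonzero real linear combination $f$ of eigenfunctions with eigenvalues in $[K^2,4K^2]$ such that
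\[
\|Af\|_p\le4(1+4/\sigma)^2\,\|f\|_p .
\]
\end{proposition}

\begin{proof}
Since the claim does not depend on the normalization of the measure, we take all norms with respect to $m\,dx$. Set $k_*=1+4/\sigma>9$. We may assume that $K\ge2k_*$.

\emph{Step 1: a bounded analytic family.} For $k\in\mathbb C$, let $u_k$ solve
\[
-u_k''-su_k'=k^2u_k,\qquad u_k(0)=1,\quad u_k'(0)=0 .
\]
The map $k\mapsto u_k$ is entire with values in $C[0,L]$. The function $w=u_k\sqrt m$ satisfies $-w''+Ww=k^2w$, where $W=s^2/4+s'/2$ and $|W|\le1$. Thus, for $k\neq0$,
\begin{equation}\label{volterra}
w(x)=\cos kx+\frac{s(0)}2\,\frac{\sin kx}k+\int_0^x\frac{\sin k(x-y)}k\,W(y)w(y)\,dy .
\end{equation}
For $|k|\ge1$, Gronwall's lemma gives
\begin{equation}\label{gronwall}
|w(x)|\le2\exp\big((|\im k|+1/|k|)x\big).
\end{equation}
Consider the half-strip
\[
S=\{k\colon\re k>4/\sigma,\ |\im k|<\sigma/4\}.
\]
Since $m(x)\ge e^x$, for $k\in S$ we have $|u_k|m^{1/p}=|w|m^{-\sigma}\le2e^{-\sigma x/2}$. Hence
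\begin{equation}\label{bounded}
\sup_{k\in S}\|u_k\|_p\le M_p:=2\big(2/(p\sigma)\big)^{1/p}.
\end{equation}
For $k=k_*$, \eqref{volterra} and \eqref{gronwall} show that $|w(x)-\cos k_*x|\le3x$ on $[0,1]$. On $[0,1/(6k_*)]$ we therefore have $w\ge\frac12$, and also $m^{-\sigma}\ge e^{-x}\ge\frac12$. It follows that
\begin{equation}\label{notsmall}
\|u_{k_*}\|_p\ge\tfrac14(6k_*)^{-1/p}.
\end{equation}

\emph{Step 2: counting eigenvalues.} Let $\zeta_1<\zeta_2<\dots$ be the Dirichlet eigenvalues of $-\frac{d^2}{dx^2}+s^2/4-s'/2$ on $[0,L]$. The potential takes values in $[0,\frac32]$. By the min-max principle,
\[
(\pi j/L)^2\le\zeta_j\le(\pi j/L)^2+\tfrac32 .
\]
If $z$ is an eigenfunction for $\zeta_j$, then $y=z/\sqrt m$ satisfies $(y'+sy)'=-\zeta_jy$. Hence $y'+sy$ is a nonzero Neumann eigenfunction of $A$ with eigenvalue $\zeta_j$. By uniqueness for the initial value problem, it is a multiple of $u_{k_j}$, where $k_j=\sqrt{\zeta_j}$.

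Let $\mathcal J$ be the set of all $j$ with $K\le\pi j/L\le2K-1$. Then $k_j\in[K,2K]$ for $j\in\mathcal J$, and $|\mathcal J|\ge(K-1)L/\pi-1\ge L$.

\emph{Step 3: analytic continuation.} The function $\omega(k)=\sinh\big(2\pi(k-4/\sigma)/\sigma\big)$ maps $S$ conformally onto the right half-plane. For $j\in\mathcal J$,
\[
1\le\omega(k_*)<\omega(k_j)\le e^{4\pi K/\sigma}=\sqrt L .
\]
Let $F$ be analytic on $S$ with $|F|\le1$, and suppose that $F(k_j)=0$ for all $j\in\mathcal J$. Dividing by a Blaschke product, we get
\begin{equation}\label{blaschke}
|F(k_*)|\le\prod_{j\in\mathcal J}\frac{\omega(k_j)-\omega(k_*)}{\omega(k_j)+\omega(k_*)}\le\big(1-L^{-1/2}\big)^L\le e^{-\sqrt L}.
\end{equation}

Consider $\Phi(k)=(k^{-2}u_k,u_k)$ as an analytic function on $S$ with values in the complex space $L^p\oplus L^p$, normed by the sum of the two norms. By \eqref{bounded}, it is bounded by $2M_p$. Apply \eqref{blaschke} to $F=\Lambda\circ\Phi/(2M_p)$, where $\Lambda$ is any functional of norm one which annihilates all $\Phi(k_j)$, $j\in\mathcal J$. By the Hahn--Banach theorem, $\Phi(k_*)$ is within distance $2M_pe^{-\sqrt L}$ of some combination $\sum_{j\in\mathcal J}c_j\Phi(k_j)$. All these vectors are real, so we may take the $c_j$ real.

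Put $f=\sum_{j\in\mathcal J}c_jk_j^{-2}u_{k_j}$. Then $Af=\sum_{j\in\mathcal J}c_ju_{k_j}$, and therefore
\[
\|f-k_*^{-2}u_{k_*}\|_p+\|Af-u_{k_*}\|_p\le2M_pe^{-\sqrt L}.
\]
By \eqref{notsmall}, the right-hand side is at most $\frac12k_*^{-2}\|u_{k_*}\|_p$ once $L$ is large enough in terms of $p$. In that case $f\neq0$ and $\|Af\|_p\le2\|u_{k_*}\|_p\le4k_*^2\|f\|_p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lower}]
For large $\lambda$, choose $L\ge L_p$ with $LK^2=\lambda$, and let $a=\sqrt L$. The substitution $y=2a-x/a$ turns the Gaussian density on $[a,2a]$ into a multiple of
\[
m(x)=\exp\big(2x-x^2/(2L)\big),\qquad0\le x\le L .
\]
Here $s(x)=2-x/L$, so Proposition \ref{SL} applies. Under the substitution, the operator $-\frac{d^2}{dy^2}+y\frac d{dy}$ becomes $L$ times the operator of that proposition. We thus obtain a nonzero $f\in\cT_\lambda^p$ with
\[
\|Af\|_p\le4(1+4/\sigma)^2\,\frac\lambda{K^2}\,\|f\|_p .
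\]
For large $L$ we have $\log(e+\lambda)\le2\log L=16\pi K/\sigma$, and the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lowerdim}]
Let $L=(n-1)/2$. For $0<\varepsilon\le1$, consider the truncated cone
\[
G_\varepsilon=\{(x,y)\in\R\times\R^{n-1}\colon0\le x\le L,\ |y|\le\varepsilon(L+x)\}.
\]
Its first marginal has a density proportional to $m(x)=(1+x/L)^{2L}$, for which $s(x)=2L/(L+x)$. For large $n$, Proposition \ref{SL} applies. Denote its operator by $A_0$ and the function it provides by $f$.

After rescaling $y$, the Neumann Laplacian of $G_\varepsilon$ becomes the nonnegative operator $A_\varepsilon$ on $L^2(G_1)$ associated with
\[
\cE_\varepsilon(u)=\int_{G_1}\big(|\partial_xu|^2+\varepsilon^{-2}|\nabla_yu|^2\big),\qquad u\in H^1(G_1).
\]
As $\varepsilon\downarrow0$, these forms increase to the form of $A_0$, which lives on the closed subspace of functions of $x$ alone. By the monotone convergence theorem for forms \cite{Si}, the resolvents converge strongly on that subspace. Hence $\chi(A_\varepsilon)f\to\chi(A_0)f$ in $L^2$ for every continuous $\chi$ with compact support. Choose a real such $\chi$ which equals $1$ on $[K^2,4K^2]$ and is supported in $[K^2/2,5K^2]$. Then $f_\varepsilon=\chi(A_\varepsilon)f$ is a finite sum of eigenfunctions of $A_\varepsilon$, and
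\[
f_\varepsilon\to f,\qquad A_\varepsilon f_\varepsilon\to A_0f\qquad\text{in }L^2(G_1).
\]

Since $\cE_\varepsilon\ge\cE_1$, the Sobolev inequality of $G_1$ holds for all the forms $\cE_\varepsilon$ with the same constants. Therefore $\|e^{-A_\varepsilon}\|_{L^2\to L^\infty}$ is bounded independently of $\varepsilon$, see \cite[Section 2.4]{Da}. The spectra of $f_\varepsilon$ and $A_\varepsilon f_\varepsilon$ lie in a fixed bounded interval, so these functions are uniformly bounded. Both limits thus hold in $L^p$ as well. For small $\varepsilon$ we conclude that $f_\varepsilon\neq0$ and
\[
\|A_\varepsilon f_\varepsilon\|_p\le5(1+4/\sigma)^2\|f_\varepsilon\|_p .
\]
This proves the theorem with $\lambda=K^2/2$, where $K=\frac\sigma{8\pi}\log\frac{n-1}2$.
\end{proof}

\section{Applications}

In this section we are in the setting of either Theorem \ref{upper} or Theorem \ref{upperdim}. We take $N$ from \eqref{N} and $\tau$ from Proposition \ref{key}.

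\subsection{Concentration on Tail Spaces}
Proposition \ref{key} implies that orthogonality to the low part of the spectrum improves the scale of concentration.

\begin{proposition}
If $2\le p<\infty$ and $f\in\cT^p_\lambda$ is Lipschitz, then
\[
\|f\|_p\le Cp\,\frac{\log(e+N)}{\sqrt\lambda}\,\|\nabla f\|_p .
\]
In particular, if $f$ is $1$-Lipschitz and belongs to $\cT_\lambda^p$ for all $2\le p<\infty$, then
\[
\int\exp\Big(\frac{c\sqrt\lambda}{\log(e+N)}\,|f|\Big)d\mu\le2 .
\]
\end{proposition}

\begin{proof}
Let $\|f\|_p=1$ and $g=f^{[p/2]}$. The spectral theorem, the chain rule and H\"older's inequality give
\[
\frac1{100}\le1-\langle P_\tau g,g\rangle\le\tau\cE(g)=\frac{\tau p^2}4\int|f|^{p-2}|\nabla f|^2d\mu\le\frac{\tau p^2}4\|\nabla f\|_p^2 .
\]
This is the first claim. For a $1$-Lipschitz $f$ it yields $\|f\|_k\le10k\sqrt\tau$ for all integers $k\ge1$. Now expand $\exp(|f|/(20e\sqrt\tau))$ and use $k^k\le e^kk!$.
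\end{proof}

\subsection{Jackson Inequalities}
As in \cite{E-I2}, duality turns bounds on tail spaces into approximation theorems. Let $E_\lambda$ be the range of $\mathbf 1_{[0,\lambda)}(A)$ in $L^2(\mu)$.

\begin{proposition}
Let $1<q\le2$. For every $F$ in the $L^2$ domain of $A$,
\[
\inf_{F_0\in E_\lambda}\|F-F_0\|_q\le\frac C{q-1}\,\frac{\log^2(e+N)}\lambda\,\|AF\|_q .
\]
For every fixed $q<2$, the order $\log^2(e+N)$ is optimal in both settings.
\end{proposition}

\begin{proof}
Let $p=q/(q-1)$. The annihilator of $E_\lambda$ in $L^p$ is $\cT_\lambda^p$. So the infimum equals the supremum of $\langle f,F\rangle$ over all $f\in\cT^p_\lambda$ with $\|f\|_p\le1$. For such $f$, \eqref{decay} gives
\[
\langle f,F\rangle=\int_0^\infty\langle P_tf,AF\rangle\,dt\le50p\tau\,\|AF\|_q .
\]

Conversely, suppose that the infimum is always at most $D\|AF\|_q$ on one of the spaces from Theorems \ref{lower} and \ref{lowerdim}. Let $f$ be the function given there. For $h\in L^2(\mu)$, solve $AF=h-\int h\,d\mu$. Since $f$ is centered and $Af\in\cT_\lambda^p$,
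\[
\langle f,h\rangle=\langle Af,F\rangle\le2D\,\|Af\|_p\|h\|_q .
\]
Hence $\|f\|_p\le2D\|Af\|_p$, which forces $D\ge\log^2(e+N)/(2C_p\lambda)$.
\end{proof}

\end{document}
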